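\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}
\newcommand\bp{\noindent{\it Proof.}\ }
\newcommand\ep{\hfill$\Box$\medskip}
\newcommand\PP{{\cal P}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Pos{\mathrm{Pos}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Duality of cones of positive maps\\ in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a mapping cone on $B(H)$, where $2\le d=\dim H<\infty$. St{\o}rmer described the dual of the cone of $K$-positive maps from $M_n$ into $B(H)$, and asked whether it consists of the $L$-positive maps for some mapping cone $L$. We show that for $n\ge 2d(d^2+2)$ this happens if and only if $K$ is the cone of completely positive maps or the cone of copositive maps. For $d=2$ we answer the question for every $n$.
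\end{abstract}

\section*{Introduction}

A mapping cone $K$ on $B(H)$ determines, for each $n$, a cone of $K$-positive maps from $M_n$ into $B(H)$ \cite{S86}. The main theorem of \cite{S08} describes the dual of this cone by a family of complete positivity tests, in the manner of the Horodecki criterion \cite{HHH}. St{\o}rmer asked in the same paper whether the dual is again the cone of $L$-positive maps for a mapping cone $L$. If so, the maps passing the tests can also be built from maps of $B(H)$ into itself and completely positive maps. He obtained a positive answer when $n=\dim H$ and $K$ is invariant under transposition. Later work \cite{S11,Sk,GKS} removed the symmetry assumption and extended the duality theory to cones of maps between any two fixed matrix algebras.

Much less is known when $K$ is fixed and $n$ exceeds $\dim H$. The closest result we know concerns the cone of all positive maps and its dual. Answering a question from \cite{DN}, Netzer \cite{N} showed that for every $m$ there is an entangled state on some $\C^n\otimes H$ all of whose compressions to $\C^m\otimes H$ are separable.

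Here we treat all mapping cones. With $d=\dim H$, the answer to St{\o}rmer's question is always yes for $n\le d$, while for $n\ge 2d(d^2+2)$ it is yes only for the completely positive and the copositive maps. We prove more, namely that Netzer's phenomenon occurs for every invariant cone of operators except the positive cone and its partial transpose. It follows that Theorem 13 of \cite{S08}, and the uniqueness of the operator system attached to a mapping cone in \cite[Section 3]{JS}, need a restriction on the matrix size. (We refer to the arXiv versions of both papers.) For $d=2$ we find the exact range of $n$ for every $K$. For $d\ge3$ the range $d<n<2d(d^2+2)$ remains open.

The proof magnifies an orbit in the boundary of the cone until it looks like the paraboloid $\{(z,|z|^2):z\in\C\}$, and then uses a positive matrix polynomial which does not split into pieces of small rank. The idea of finding an obstruction by magnification is taken from Scheiderer \cite{Sch}; see also \cite{F}. Our polynomial is in the spirit of Woronowicz's nonextendible maps \cite{W2} and their generalization in \cite{N}, but we need a different property of it, which we prove directly.

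\section{Dual cones}

Throughout, $H=\C^d$ with $d\ge2$, $M=M_n$, and all maps preserve adjoints. We follow the notation of \cite{S08}. Thus $\PP(H)$, $CP(H)$ and $Cop(H)$ are the positive, completely positive and copositive maps of $B(H)$ into itself, and $CP(M,H)$ is the cone of completely positive maps from $M$ into $B(H)$. A \textit{mapping cone} is a nonzero closed convex cone $K\subset\PP(H)$ which is stable under composition on both sides with $CP(H)$. The smallest one is the cone $S(H)$ generated by the maps $a\mapsto\omega(a)b$, with $\omega$ a state and $b\ge0$ \cite{S86}.

We write $t$ for the transpose, $\phi^t=t\circ\phi\circ t$, $\phi^*$ for the adjoint with respect to the trace, and $C_\phi=\sum e_{ij}\otimes\phi(e_{ij})$ for the Choi matrix. Put
$$
K^t=\{\alpha^t:\alpha\in K\},\qquad
K^\sharp=\{\beta\in\PP(H):\beta\circ\alpha^*\in CP(H)\ \ \forall\alpha\in K\},
$$
$$
P(M,K)=\{x\in M\otimes B(H):\iota\otimes\alpha(x)\ge0\ \ \forall\alpha\in K\}.
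$$
Both $K^t$ and $K^\sharp$ are mapping cones \cite[Lemma 7]{S08}. The cone $\PP_K(M)$ of \textit{$K$-positive} maps consists of the $\phi\colon M\to B(H)$ with $\Tr(C_\phi^tx)\ge0$ on $P(M,K)$. Its dual with respect to the pairing $\Tr(C_\phi C_\psi)$ is denoted by $\PP_K(M)^\flat$. By \cite[Theorems 1 and 6]{S08} we have $\PP_K(M)^{\flat\flat}=\PP_K(M)$ and
\begin{equation}\label{st}
\phi\in\PP_K(M)^\flat\iff C_\phi\in P(M,K^t)\iff\alpha\circ\phi\in CP(M,H)\ \ \forall\alpha\in K^t.
\end{equation}
Our main theorem determines when this list can be extended by a description of the dual cone in terms of generators.

\begin{thm}\label{main}
Let $K$ be a mapping cone and $M=M_n$ with $n\ge2d(d^2+2)$. The following are equivalent.
\enu{i} $\PP_K(M)^\flat=\PP_L(M)$ for some mapping cone $L$.
\enu{ii} $\PP_K(M)^\flat=\PP_{K^\sharp}(M)$.
\enu{iii} Each map in $\PP_K(M)^\flat$ is a finite sum of maps $\beta\circ\psi$ with $\beta\in\PP_K(B(H))^\flat$ and $\psi\in CP(M,H)$.
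\enu{iv} $K=CP(H)$ or $K=Cop(H)$.
\end{thm}

\begin{cor}
Let $P=CP(H)\cap Cop(H)$ and $D=CP(H)+Cop(H)$. If $n\ge2d(d^2+2)$, then $\PP_P(M)^\flat\ne\PP_D(M)$.
\end{cor}
\bp
The cone $P$ contains neither $\iota$ nor $t$, so it does not satisfy (iv).
\ep

Equality is asserted for all $n$ in \cite[Theorem 13]{S08}. For $d=2$ it fails already at $n=4$, as can be seen from Woronowicz's example \cite{W1} or from Theorem \ref{qubit} below.

We shall work with Choi matrices. For self-adjoint operators let $\ip xy=\Tr(xy)$, let $\|\cdot\|$ be the associated norm, and let $X^\circ$ be the dual of a cone $X$. If $v\colon\C^m\to\C^n$ is linear and $x\in M_m\otimes B(H)$, we write $vxv^*$ for $(v\otimes1)x(v\otimes1)^*$. The positive cone is denoted by $\Pos$, the partial transpose $\iota\otimes t(x)$ by $x^\Gamma$, and the partial trace over $H$ by $\Tr_H$.

An operator $x$ is \textit{block positive} if $\zeta^*x\zeta\ge0$ for all product vectors $\zeta$. The block positive operators of trace one form a compact set. If $x$ is block positive and $\Tr_H(x)\xi=0$, then $x$ vanishes on $\xi\otimes H$. Indeed, each positive matrix $(1\otimes\eta)^*x(1\otimes\eta)$ then annihilates $\xi$, and we can polarize in $\eta$.

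By an \textit{invariant cone} in $M_m\otimes B(H)$ we mean a closed convex cone $X$ of block positive operators which contains the separable operators and is stable under all maps $x\mapsto(a\otimes b)x(a\otimes b)^*$. Then $X^\circ$ and $X^\Gamma$ are invariant cones too. Define two cones in $M_n\otimes B(H)$ by
\begin{align*}
X_n^-&=\Big\{\sum_iv_ix_iv_i^*:\ x_i\in X,\ v_i\colon\C^m\to\C^n\Big\},\\
X_n^+&=\{x:\ vxv^*\in X\ \text{ for all }v\colon\C^n\to\C^m\}.
\end{align*}
Clearly $X_n^-\subset X_n^+$. These are the levels of the two extreme operator system structures with $m$-th cone $X$; see \cite{X,DN}.

\begin{lem}\label{basic}
Let $X$ be an invariant cone in $M_m\otimes B(H)$.
\enu{i} If $j\colon\C^l\to\C^n$ is an isometry, then $X_l^\pm=j^*X_n^\pm j$. Hence $X_n^-=X_n^+$ implies $X_l^-=X_l^+$ for $l\le n$. In particular the two cones agree for $l\le m$, and we then write $X_l$.
\enu{ii} The cones $X_n^\pm$ are invariant, and $(X_n^\pm)^\circ=(X^\circ)_n^\mp$.
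\end{lem}
\bp
We have $vX_n^\pm v^*\subset X_l^\pm$ for every $v\colon\C^n\to\C^l$. Since $x=j^*(jxj^*)j$ and $X_m^\pm=X$, this gives (i). The identity $(X_n^-)^\circ=(X^\circ)_n^+$ is immediate, so for (ii) it only remains to see that $X_n^-$ is closed. For $n\le m$ this follows from (i). For $n>m$ polar decomposition shows that $X_n^-$ is generated by the compact set of all $vxv^*$ with $v$ an isometry, $x\in X$ and $\Tr x=1$.
\ep

\begin{lem}\label{transl}
Let $K$ be a mapping cone. Then $X=X(K)=P(B(H),K^t)$ is an invariant cone in $M_d\otimes B(H)$, and $X^\circ=\{C_{\alpha^*}:\alpha\in K^t\}$. For every $n$, each of the conditions {\rm(i)--(iii)} of Theorem \ref{main} is equivalent to $X_n^-=X_n^+$. In particular they always hold for $n\le d$.
\end{lem}
\bp
Invariance holds because $K^t$ is a mapping cone between $S(H)$ and $\PP(H)$. The cone $X^\circ$ is the closed convex cone generated by the operators $\iota\otimes\alpha^*(C_\psi)=C_{\alpha^*\circ\psi}$ with $\alpha\in K^t$ and $\psi\in CP(H)$, and this gives the formula for it. Applied to $K^\sharp$, the formula shows that
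$$
X(K^\sharp)^\circ=\{C_\phi:\alpha\circ\phi\in CP(H)\ \ \forall\alpha\in K^t\}=X.
$$
Every vector in $\C^n\otimes H$ lies in $E\otimes H$ for a subspace $E$ of dimension at most $d$, so $P(M,K^t)=X_n^+$. By (\ref{st}) and Lemma \ref{basic}, the Choi matrices of $\PP_K(M)^\flat$ therefore form $X_n^+$, and those of $\PP_L(M)$ form $(X(L)^\circ)_n^-$ for any mapping cone $L$.

Thus (ii) says that $X_n^+=X_n^-$. So does (iii), because $C_{\beta\circ\psi}=v^tC_\beta(v^t)^*$ when $\psi(a)=vav^*$. Clearly (ii) implies (i). Conversely, (i) says that $X_n^+=(X(L)^\circ)_n^-$. If $n\ge d$, Lemma \ref{basic}(i) gives $X=X(L)^\circ$, and so $X_n^+=X_n^-$. If $n\le d$, this equality holds anyway.
\ep

\noindent{\it Proof of Theorem \ref{main}.}
We use Theorem \ref{inv} of the next section with $m=d$. Together with Lemma \ref{transl} it shows that (i)--(iii) hold exactly when $X(K)$, or equivalently $X(K)^\circ$, is $\Pos$ or $\Pos^\Gamma$. By the formula for $X(K)^\circ$ and Choi's criterion for complete positivity, this is (iv).
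\ep

\section{Invariant cones}

In this section the size $m$ is arbitrary. The bound we obtain does not depend on $d$.

\begin{thm}\label{inv}
Let $X$ be an invariant cone in $M_m\otimes B(H)$, and let $n\ge2m(m^2+2)$. Then $X_n^-=X_n^+$ if and only if $m\ge d$ and $X$ is $\Pos$ or $\Pos^\Gamma$.
\end{thm}

We record two consequences. The case $s=1$ of the first is the result of \cite{N} mentioned above, where a better bound on $n$ is obtained.

\begin{cor}
Let $1\le s<d\le m$ and $n=2m(m^2+2)$. There is a state on $\C^n\otimes H$ of Schmidt number greater than $s$, all of whose compressions to $\C^m\otimes H$ have Schmidt number at most $s$.
\end{cor}
\bp
Let $X$ be the cone of positive operators of Schmidt number at most $s$, and choose an element of $X_n^+\setminus X_n^-$. It is positive because $m\ge d$.
\ep

\begin{cor}
Consider an operator system structure on $B(H)$ whose matrix cones $X_n$ are invariant cones. If both it and its dual are subhomogeneous, then it is the usual structure or its partial transpose.
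\end{cor}
\bp
By \cite[Theorem 4.1]{DN} the hypothesis means that $X_n=(X_m)_n^+=(X_m)_n^-$ for some $m$ and all $n$. Now apply the theorem.
\ep

The proof of Theorem \ref{inv} rests on four lemmas. The first is the classical farthest point argument of Straszewicz.

\begin{lem}\label{far}
Let $X$ be an invariant cone, $\Delta=\{u\in X:\Tr u=1\}$, and let $\Delta_0\subset\Delta$ be a compact set whose convex hull is not $\Delta$. Then there are $x\in\Delta\setminus\Delta_0$ and $y\in X^\circ$ with $\ip yx=0$ and
\begin{equation}\label{quad}
\|u-\Tr(u)x\|^2\le\Tr(u)\ip yu,\qquad u\in X.
\end{equation}
\end{lem}
\bp
Choose $u_0\in\Delta$ and a self-adjoint $h$ with $\ip h{u_0}>\ip hu$ for all $u\in\Delta_0$. If $w$ is a large negative multiple of $h$, then $u_0$ is farther from $w$ than every point of $\Delta_0$. Let $x$ be a point of $\Delta$ farthest from $w$. Then $x\notin\Delta_0$, and $\|u-x\|^2\le2\ip{x-u}{x-w}$ for $u\in\Delta$. Put $y=2\ip x{x-w}1-2(x-w)$.
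\ep

From now on $z=z_1+iz_2$ is a complex variable, and a polynomial is a polynomial in $z_1$ and $z_2$.

\begin{lem}\label{orbit}
Let $X$ be an invariant cone in $M_k\otimes B(H)$, let $x,y$ be as in Lemma \ref{far}, and assume that $\Tr_Hx$ is invertible. Then one of the following holds.
\enu{i} $k\ge d$, and $X$ contains $\Pos$ or $\Pos^\Gamma$.
\enu{ii} There are self-adjoint $y_1,y_2$, a constant $\gamma$, and a polynomial map $z\mapsto x(z)\in X$ of degree at most $4$ with $x(0)=x$, such that
\begin{gather}
\ip{y_j}{x(z)}=z_j+O(|z|^2),\quad\ip y{x(z)}=|z|^2+O(|z|^3)\quad\text{as }z\to0,\label{jet}\\
\Tr(y_jbx)=\Tr(y_jxb)=0,\qquad b\in M_k\otimes1,\label{gauge}\\
\ip{y_1}u^2+\ip{y_2}u^2\le\Tr(u)\ip yu+\gamma\Tr(u)^{1/2}\ip yu^{3/2},\qquad u\in X.\label{parab}
\end{gather}
\end{lem}
\bp
Regard $\mathfrak g=M_k\oplus B(H)$ as a real Lie algebra. For $a=(b,c)\in\mathfrak g$ put $\hat a=b\otimes1+1\otimes c$ and $\delta_au=\hat au+u\hat a^*$. This is a representation of $\mathfrak g$, and $\exp(\delta_a)$ preserves $X$. The function $s\mapsto\ip y{\exp(s\delta_a)x}$ is nonnegative and vanishes at $0$, so $\ip y{\delta_ax}=0$. Applying this to commutators we see that
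$$
\beta(a,a')=\tfrac12\ip y{\delta_a\delta_{a'}x}
$$
is symmetric. By (\ref{quad}), $\beta(a,a)\ge\|\delta_ax-\Tr(\delta_ax)x\|^2$. Thus $\beta$ is positive semidefinite, and its null space is the subalgebra $\mathfrak s=\{a:\delta_ax\in\R x\}$.

Let $\mathfrak h$ be the projection of $\mathfrak s$ to $B(H)$. It is a real Lie subalgebra containing $\C1$. It cannot have real codimension one. For in that case $\mathfrak h+i\mathfrak h=B(H)$, so $\mathfrak h\cap i\mathfrak h$ would be a Lie ideal of complex codimension one. Such an ideal contains all commutators, and this one also contains the scalars, which is absurd.

Suppose that $\mathfrak h=B(H)$. Define a positive map $\phi_0\colon B(H)\to M_k$ by $\phi_0(c)=\Tr_H(x(1\otimes c))$, and let $\phi(c)=\phi_0(1)^{-1/2}\phi_0(c)\phi_0(1)^{-1/2}$. Given a projection $f\in B(H)$ there is $b$ with $\delta_{(b,f)}x\in\R x$. After adding a scalar to $b$ we have $\delta_{(b,f)}x=0$. Hence $\phi_0(c)=h\phi_0(gcg)h^*$ with $h=\exp b$ and $g=\exp f$. The nonzero polynomial $\pi(s)=\det\phi(sf+1-f)$ therefore satisfies $\pi(s)=|\det h|^2\pi(e^2s)$, and so it is a monomial. This means that the eigenvalues of $\phi(f)$ lie in $\{0,1\}$.

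Thus $\phi$ maps projections to projections. By the spectral theorem it is a unital Jordan homomorphism, hence the direct sum of a $*$-homomorphism and a $*$-antihomomorphism \cite{JR}. It follows that $k\ge d$, and that for some $v\colon\C^k\to\C^d$ the map $c\mapsto v\phi_0(c)v^*$ is $t$ or $\iota$. Then $vxv^*$ is $\sum e_{ij}\otimes e_{ij}$ or its partial transpose, and (i) follows by invariance.

In the remaining case $\mathfrak s+M_k$ has codimension at least two in $\mathfrak g$. So there are $a_1,a_2\in\mathfrak g$ which are orthonormal for $\beta$ and $\beta$-orthogonal to $M_k$. Define $y_j$ by $\ip{y_j}u=\frac12\ip y{\delta_{a_j}u}$. Then $\ip{y_j}{bx+xb^*}=0$ for $b\in M_k\otimes1$, and using both $b$ and $ib$ we get (\ref{gauge}).

Write $a(z)=z_1a_1+z_2a_2=(b(z),c(z))$, and put
$$
x(z)=g(z)xg(z)^*,\qquad g(z)=(1+b(z))\otimes(1+c(z)).
$$
For small $z$ we have $x(z)=\exp(\delta_{a'})x$ with $a'=a(z)+O(|z|^2)$, and (\ref{jet}) follows by Taylor expansion.

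Finally let $u\in X$ have trace one, and put $z_j=\ip{y_j}u$. Since $\ip{y_j}x=0$ we have $|z|=O(\|u-x\|)$. Hence, uniformly in $u$,
\begin{align*}
0\le\ip y{\exp(-\delta_{a(z)})u}
&=\ip yu-2|z|^2+\beta(a(z),a(z))+O(\|u-x\|^3)\\
&=\ip yu-|z|^2+O(\|u-x\|^3).
\end{align*}
As $\|u-x\|^2\le\ip yu$, this proves (\ref{parab}) for such $u$, and the general case follows by homogeneity.
\ep

We call a matrix polynomial \textit{positive} if all its values are positive semidefinite, and say that it has \textit{rank at most $r$} if all its values do.

\begin{lem}\label{chain}
Let $r\ge1$ and $q=2r+4$. There is a positive polynomial
\begin{equation}\label{G}
G(z)=A_0+z_1A_1+z_2A_2+|z|^2A_3,\qquad A_j=A_j^*\in M_q,
\end{equation}
which is not a finite sum of positive polynomials of rank at most $r$.
\end{lem}
\bp
Let $p=r+2$. Define Hermitian forms in the variables $\eta=(\eta_0,\dots,\eta_p)$ and $\zeta=(\zeta_1,\dots,\zeta_{p-1})$ by
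\begin{align*}
R[\eta]&=|\eta_0-z\eta_1|^2+\sum_{j=1}^{p-1}|\bar z\eta_j-z\eta_{j+1}|^2+\frac{|z|^2-1}p\,(|\eta_0|^2-|\eta_p|^2),\\
G[\eta,\zeta]&=R[\eta]+\sum_{j=1}^{p-1}|\bar z\eta_j+z\eta_{j+1}-\zeta_j|^2 .
\end{align*}
The terms in $z^2$ and $\bar z^2$ cancel in $G$, so its matrix has the form (\ref{G}), with $q=2p$.

Write $z=\rho\omega$ with $\rho>0$ and $|\omega|=1$. Put $u_0=\eta_0$, and $u_j=\rho\omega^{2j-1}\eta_j$ for $j\ge1$. By the Cauchy--Schwarz inequality,
$$
R[\eta]=\sum_{j=0}^{p-1}|u_j-u_{j+1}|^2+\frac{\rho^2-1}p\Big(|u_0|^2-\frac{|u_p|^2}{\rho^2}\Big)\ge\frac1p\Big|\rho u_0-\frac{u_p}\rho\Big|^2 .
$$
So $R$ and $G$ are positive. Moreover $R[\eta]=0$ when $u_j=\lambda_j$, where $\lambda_j=p-j+j\rho^2$. As functions of $\rho$ any two of the $\lambda_j$ are linearly independent, and $\lambda_{j-1}+\lambda_{j+1}=2\lambda_j$.

Suppose that $G$ is a sum of positive polynomials of rank at most $r$. Substituting $\zeta_j=\bar z\eta_j+z\eta_{j+1}$ we get such a decomposition of $R$. Let $Q$ be one of its terms, and let $I=\{1,\dots,p-1\}$. We shall show that the $I\times I$ block $Q^I$ vanishes. This is a contradiction, since $R_{ii}=2|z|^2$ for $i\in I$.

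Fix $i\in I$. From $0\le Q\le R$ we get $|Q_{ij}|\le2|z|^2$ for $j\in I$, and $|Q_{ij}|^2\le2|z|^2(1+|z|^2)$ for $j=0,p$. So $Q_{ij}$ is homogeneous of degree two for $j\in I$, while $Q_{i0}$ and $Q_{ip}$ have only terms of degrees one and two. Let $a_0z+c_0\bar z$ be the linear part of $Q_{i0}$, and let $a_jz^2+b_j|z|^2+c_j\bar z^2$ be the quadratic part of $Q_{ij}$ for $1\le j\le p$. Since $Q$ annihilates the null vector of $R$ found above,
$$
Q_{i0}\,\rho\,\omega^{-1}\lambda_0+\sum_{j=1}^pQ_{ij}\,\omega^{-2j}\lambda_j=0 .
$$
This is a polynomial identity in $\rho$. Its even part, divided by $\rho^2$, is
$$
(a_0+c_0\omega^{-2})\lambda_0+\sum_{j=1}^p(a_j\omega^2+b_j+c_j\omega^{-2})\,\omega^{-2j}\lambda_j=0 .
$$
The coefficients of $\omega^0$ and $\omega^{-2p}$ give $a_1=0$ and $c_{p-1}=0$. For $l\in I$ the coefficient of $\omega^{-2l}$ gives $c_{l-1}\lambda_{l-1}+b_l\lambda_l+a_{l+1}\lambda_{l+1}=0$, so that $c_{l-1}=a_{l+1}=-b_l/2$.

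As this holds for each row $i\in I$, there is a constant matrix $B$ with
$$
Q^I=B\big(|z|^21-\tfrac12z^2J-\tfrac12\bar z^2J^*\big),\qquad J=\sum_{j=1}^{p-2}e_{j,j+1}.
$$
Since $Q^I$ is self-adjoint, $B$ is self-adjoint and commutes with $J$ and $J^*$. Hence $B$ is a scalar. The second factor is invertible for $z\ne0$ and has size $r+1$, while $Q^I$ has rank at most $r$. Therefore $B=0$.
\ep

\begin{lem}\label{witness}
Assume that case {\rm(ii)} of Lemma \ref{orbit} holds. Let $G$ be any polynomial of the form {\rm(\ref{G})} with $G(z)\ge\delta(1+|z|^2)1$ for some $\delta>0$, and put
$$
w_\eps=A_0\otimes1+\eps^{-1}(A_1\otimes y_1+A_2\otimes y_2)+\eps^{-2}A_3\otimes y .
$$
If $\eps>0$ is small enough, then $\ip{w_\eps}{vuv^*}\ge0$ for all $u\in X$ and all $v\colon\C^k\to\C^q\otimes\C^k$.
\end{lem}
\bp
If not, then along a sequence $\eps\to0$ there are operators $Z=vuv^*$, depending on $\eps$, with $\ip{w_\eps}Z<0$. Write $Z=\sum e_{il}\otimes Z_{il}$, where $Z_{il}=v_iuv_l^*$ and $v_i\in M_k$. Form the $q\times q$ matrices
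$$
\mu=(\Tr Z_{il}),\qquad\lambda_j=\eps^{-1}(\Tr y_jZ_{il}),\qquad\nu=\eps^{-2}(\Tr yZ_{il}),
$$
so that $\ip{w_\eps}Z=\Tr(A_0\mu+A_1\lambda_1+A_2\lambda_2+A_3\nu)$.

For $\xi\in\C^q$ the operator $Z[\xi]=\sum\bar\xi_i\xi_lZ_{il}$ belongs to $X$. Hence $\mu,\nu\ge0$, and we may scale $Z$ so that $\Tr\mu+\Tr\nu=1$. Applying (\ref{quad}) to $Z[\xi]$ and polarizing, we get
\begin{equation}\label{near}
Z_{il}=\mu_{il}x+O(\eps).
\end{equation}
Applying (\ref{parab}) to $Z[\xi]$ for unit vectors $\xi$, we get
\begin{equation}\label{cs}
(\xi^*\lambda_1\xi)^2+(\xi^*\lambda_2\xi)^2\le(\xi^*\mu\xi)(\xi^*\nu\xi)+O(\eps).
\end{equation}
Passing to a subsequence, we may thus assume that the four matrices converge to $\mu^\infty,\lambda_1^\infty,\lambda_2^\infty,\nu^\infty$.

We claim that $\mu^\infty=\zeta\zeta^*$ and $\lambda_j^\infty=z_j\zeta\zeta^*$ for some $\zeta\in\C^q$ and $z\in\C$. If $\mu^\infty=0$ this follows from (\ref{cs}). Otherwise we may assume that $\mu_{11}^\infty>0$. By (\ref{near}), $\Tr_HZ_{11}$ is invertible for small $\eps$, and hence so is $v_1$. Replace $u$ by $Z_{11}/\mu_{11}$ and $v_i$ by $\mu_{11}^{1/2}v_iv_1^{-1}$. This does not change $Z$, and now $u=x+O(\eps)$ and $v_1=\mu_{11}^{1/2}1$. Applying $\Tr_H$ to (\ref{near}) with $l=1$, and using the invertibility of $\Tr_Hx$, we find
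$$
v_i=\zeta_i1+b_i,\qquad\zeta_i=\mu_{i1}\mu_{11}^{-1/2},\qquad b_i=O(\eps).
$$
Consequently $Z_{il}=\zeta_i\bar\zeta_lu+\bar\zeta_lb_ix+\zeta_ixb_l^*+O(\eps^2)$. By (\ref{gauge}),
$$
\mu=\zeta\zeta^*+O(\eps),\qquad\lambda_j=\eps^{-1}\ip{y_j}{u-x}\,\zeta\zeta^*+O(\eps).
$$
The scalar factors are bounded, so the claim follows on passing to a subsequence.

Now (\ref{cs}) gives $\nu^\infty\ge|z|^2\zeta\zeta^*$. Since $A_3\ge\delta1$, we conclude that
$$
\lim\ip{w_\eps}Z=\zeta^*G(z)\zeta+\Tr\big(A_3(\nu^\infty-|z|^2\zeta\zeta^*)\big)\ge\delta(\Tr\mu^\infty+\Tr\nu^\infty)=\delta .
$$
This contradicts $\ip{w_\eps}Z<0$.
\ep

\noindent{\it Proof of Theorem \ref{inv}.}
Every vector in $\C^n\otimes H$ has Schmidt rank at most $d$. So if $m\ge d$ and $X=\Pos$, then both $X_n^-$ and $X_n^+$ are the positive cone. The case $X=\Pos^\Gamma$ follows by partial transposition.

Conversely, assume that $X_n^-=X_n^+$. Let $k\le m$ be the least integer such that $X$ is generated by the operators $vuv^*$ with $u\in X_k$. Let $\Delta_0$ be the set of $u\in X_k$ of trace one for which $\Tr_Hu$ is singular. Each of these has the form $ju'j^*$ with $u'\in X_{k-1}$, and $\Delta_0$ is empty if $k=1$. By the minimality of $k$ they do not generate $X_k$. Hence Lemmas \ref{far} and \ref{orbit} apply to $X_k$. We show that case (ii) of Lemma \ref{orbit} cannot occur.

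Suppose it does. Let $r=km$ and $q=2r+4$, and note that $qk\le n$. In the space of self-adjoint $q\times q$ polynomials of degree at most $4$, let $\Sigma$ be the convex cone generated by the positive ones of rank at most $r$. It is closed, because the generators $F$ with $\int_{|z|\le1}\Tr F=1$ form a compact set. By Lemma \ref{chain} there are a linear functional $\Lambda$, nonnegative on $\Sigma$, and a positive polynomial $G$ of the form (\ref{G}) with $\Lambda(G)<0$. After adding a small multiple of $(1+|z|^2)1$ to $G$, we may also assume that $G$ satisfies the hypothesis of Lemma \ref{witness}.

For self-adjoint $w=\sum e_{il}\otimes w_{il}$ in $M_q\otimes M_k\otimes B(H)$, let $F_w$ be the matrix polynomial with entries $\Tr(w_{il}\,x(\eps z))$. Define a self-adjoint operator $x_\eps$ by
$$
\ip{x_\eps}w=\Lambda(F_w).
$$
Let $w=vw'v^*$, where $w'\in X^\circ$ and $v=\sum e_i\otimes v_i$ with $v_i\colon\C^m\to\C^k$. Writing $v_\xi=\sum\bar\xi_iv_i$, we have
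$$
\xi^*F_w(z)\xi=\ip{w'}{v_\xi^*\,x(\eps z)\,v_\xi}\ge0 .
$$
This vanishes when $v_\xi=0$, that is, on a subspace of codimension at most $km$. Thus $F_w\in\Sigma$ and $\ip{x_\eps}w\ge0$. By Lemma \ref{basic}, $x_\eps\in X_{qk}^+=X_{qk}^-$.

By the choice of $k$, the cone $X_{qk}^-$ is generated by the operators $vuv^*$ with $u\in X_k$. So Lemma \ref{witness} gives $\ip{x_\eps}{w_\eps}\ge0$ for small $\eps$. On the other hand $F_{w_\eps}\to G$ by (\ref{jet}), so $\ip{x_\eps}{w_\eps}\to\Lambda(G)<0$. This is a contradiction.

Therefore $m\ge k\ge d$, and $X_k$, hence also $X$, contains $\Pos$ or $\Pos^\Gamma$. The same is true of $X^\circ$, which satisfies the hypothesis by Lemma \ref{basic}(ii). If $X\supset\Pos$, then $X^\circ\subset\Pos$. As $\Pos^\Gamma\not\subset\Pos$, this forces $X^\circ=\Pos$, and so $X=\Pos$. In the same way $X\supset\Pos^\Gamma$ implies $X=\Pos^\Gamma$.
\ep

\section{Maps into $M_2$}

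For the rest of the paper $d=m=2$. We shall use the theorems of St{\o}rmer \cite{S63} and Woronowicz \cite{W1}, according to which the block positive cone in $M_n\otimes M_2$ equals $\Pos+\Pos^\Gamma$ if and only if $n\le3$. Dually, the separable cone equals $\Pos\cap\Pos^\Gamma$ for exactly these $n$. There are mapping cones on $M_2$ besides $S(H)$, $CP(H)$, $Cop(H)$ and $\PP(H)$; compare \cite{JSS}. The next result shows that Woronowicz's theorem has no analogue for any of them.

\begin{thm}\label{qubit}
Let $d=2$ and $n\ge3$. Conditions {\rm(i)--(iii)} of Theorem \ref{main} hold if and only if either $K$ is $CP(H)$ or $Cop(H)$, or $n=3$ and $K$ is $S(H)$ or $\PP(H)$.
\end{thm}

Write $u_{ab,cd}$ for the entries of $u\in M_2\otimes M_2$ in the basis $e_a\otimes e_b$, where $a,b\in\{0,1\}$. A \textit{zero} of a block positive operator $u$ is a product vector $\zeta\ne0$ with $\zeta^*u\zeta=0$. We say that an invariant cone has \textit{property} (Z) if each of its elements which has a zero is a positive operator.

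If $e_0\otimes e_0$ is a zero of $u$, then $u_{00,01}=u_{00,10}=0$, and
\begin{equation}\label{crit}
u\ge0\iff u_{00,11}=0 .
\end{equation}
Indeed, the condition on the right says that $u(e_0\otimes e_0)=0$, and the product vectors are dense modulo $e_0\otimes e_0$.

\begin{lem}\label{types}
If $X$ is an invariant cone in $M_2\otimes M_2$, then $X$ or $(X^\circ)^\Gamma$ has property {\rm(Z)}.
\end{lem}
\bp
Suppose that $X$ does not have (Z). By invariance and (\ref{crit}) there is $u\in X$ with $u_{00,00}=0\ne u_{00,11}$. After averaging over the unitaries $\diag(1,\theta)\otimes\diag(1,\bar\theta)$, the only nonzero off-diagonal entries of $u$ are $u_{00,11}$ and its conjugate.

Let $w\in X^\circ$ be such that $w^\Gamma$ has a zero. We may assume that this zero is $e_0\otimes e_1$, so that $w_{01,01}=0$. For $s\in\C$ and $v=\diag(1,s)$ we then have
$$
0\le\ip w{vuv^*}=2\operatorname{Re}(\bar s\,u_{00,11}w_{11,00})+O(|s|^2).
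$$
Hence $(w^\Gamma)_{01,10}=w_{00,11}=0$. By (\ref{crit}), with the basis of $H$ interchanged, $w^\Gamma\ge0$.
\ep

\begin{lem}\label{key}
Let $X$ be an invariant cone in $M_2\otimes M_2$ with property {\rm(Z)}. If $X_3^-=X_3^+$, then $X\subset\Pos$.
\end{lem}
\bp
Assume that $X\not\subset\Pos$. Then $X$ is not generated by its elements with a zero. By Lemma \ref{far} there are $x\in X$ without zeros, $y\in X^\circ$ with $\ip yx=0$, and a constant $\gamma$ with
\begin{equation}\label{dist}
\operatorname{dist}(u,\R x)^2\le\gamma\Tr(u)\ip yu,\qquad u\in X.
\end{equation}
Up to the value of $\gamma$, this situation is preserved by invertible congruences $g=g_1\otimes g_2$, so we may put $x$ in its usual normal form \cite{LMO}. To be specific, $x-\delta1$ is block positive for some $\delta>0$, so $\Tr(gxg^*)$ attains its minimum over $g_1,g_2\in SL_2(\C)$. At the minimum both partial traces are scalar. After scaling and applying local unitaries we thus have, in terms of the Pauli matrices,
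$$
x=1+\sum_{i=1}^3\tau_i\,\sigma_i\otimes\sigma_i,\qquad\tau:=\tau_3=\max|\tau_i|<1 .
$$
Put $T=\diag(\tau_1,\tau_2,\tau_3)$ and $F=\{w\in X^\circ:\ip wx=0\}$. For $\xi\in\C^2$ and $b=0,1$ let $\kappa_b(u,\xi)=(\xi\otimes e_b)^*u(\xi\otimes e_b)$.

\smallskip
{\it Step 1.} We show that $\Tr_Hw$ is a scalar for $w\in F$, and that there is a constant $\gamma_1$ with
\begin{equation}\label{face}
|(e_0\otimes e_0)^*w(\xi\otimes e_1)|^2\le\gamma_1\Tr(w)\,\kappa_0(w,\xi),\qquad w\in F,\ \xi\in\C^2 .
\end{equation}
We may assume that $\Tr w=4$ and $\|\xi\|=1$. As in the proof of Lemma \ref{orbit}, $\ip w{\delta_ax}=0$ for all $a$. Let $\alpha_i$ and $\beta_i$ be the coefficients of $\sigma_i\otimes1$ and $1\otimes\sigma_i$ in $w$. The choices $\hat a=\sigma_i\otimes1$ and $\hat a=1\otimes\sigma_i$ give $\alpha_i+\tau_i\beta_i=\beta_i+\tau_i\alpha_i=0$, so these coefficients vanish. Thus
$$
w=1-\sum S_{ij}\,\sigma_i\otimes\sigma_j ,
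$$
where $S$ is a real matrix, and $S$ is a contraction by block positivity. The choices $\hat a=\sqrt{-1}\,\sigma_i\otimes1$ show that $ST$ is symmetric, and $\ip wx=0$ gives $\Tr(ST)=1$. The eigenvalues of $ST$ are at most $\tau$, hence at least $1-2\tau$. So $ST+\tau\ge1-\tau>0$.

Let $\mathbf m$ and $\mathbf n=(0,0,1)$ be the Bloch vectors of $\xi$ and $e_0$, and let $\kappa=\kappa_0(w,\xi)=1-\mathbf m\cdot S\mathbf n$. Both $|S\mathbf n-\mathbf m|^2$ and $|S^t\mathbf m-\mathbf n|^2$ are at most $2\kappa$. Since $ST=TS^t$ and $T\mathbf n=\tau\mathbf n$,
$$
(ST+\tau)(\mathbf n-\mathbf m)=\tau(S\mathbf n-\mathbf m)-T(S^t\mathbf m-\mathbf n).
$$
Hence $2|\xi_1|=|\mathbf n-\mathbf m|=O(\sqrt\kappa)$, and then $|w_{00,01}|\le|S^t\mathbf n-\mathbf n|=O(\sqrt\kappa)$. The left side of (\ref{face}) is $|\xi_0w_{00,01}+\xi_1w_{00,11}|^2$, so (\ref{face}) follows.

\smallskip
{\it Step 2.} We show that for each $\delta'>0$ there is $N'$ with
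\begin{equation}\label{small}
\|u(\xi\otimes e_1)\|^2\le\Tr(u)\big(\delta'\kappa_0(u,\xi)+N'\kappa_1(u,\xi)\big),\qquad u\in X,\ \xi\in\C^2 .
\end{equation}
We may assume that $\xi=e_0$ and $\Tr u=1$. By block positivity, $|u_{00,01}|^2$, $|u_{01,01}|^2$ and $|u_{11,01}|^2$ are at most $\kappa_1$. It remains to bound $|u_{10,01}|^2$, which vanishes if $\kappa_0+\kappa_1=0$. Otherwise conjugate $u$ by $\diag(s,1)\otimes1$, where $s^2(\kappa_0+\kappa_1)=1$. This multiplies $|u_{10,01}|^2$, $\kappa_0$ and $\kappa_1$ by $s^2$, and moves $u$ into the compact set
$$
\{u\in X:\Tr u\le2,\ \kappa_0+\kappa_1=1\}.
$$
On this set $\kappa_1=0$ implies $u_{10,01}=0$, by (Z). So $|u_{10,01}|^2\le\delta'\kappa_0$ when $\kappa_1$ is small, and a large $N'$ takes care of the rest.

\smallskip
{\it Step 3.} The compression of $x$ to $\C^2\otimes e_1$ is invertible. So there is a vector $\chi=e_0\otimes e_0+\eta\otimes e_1$ with $\chi^*x(\xi\otimes e_1)=0$ for all $\xi$. Given $\delta>0$, we claim that for large $N$
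\begin{equation}\label{disc}
|\chi^*u(\xi\otimes e_1)|^2\le\ip yu\big(\delta\kappa_0(u,\xi)+N\kappa_1(u,\xi)\big),\qquad u\in X,\ \xi\in\C^2 .
\end{equation}
Let $\Tr u=1$ and $\|\xi\|=1$. For $u$ near $x/4$, $\kappa_1$ is bounded away from zero, and the left side is $O(\ip yu)$ by (\ref{dist}). For the other $u$, $\ip yu$ is bounded away from zero by (\ref{dist}), and (\ref{small}) applies. This proves (\ref{disc}).

Write $\C^3\otimes H=(\C^2\otimes H)\oplus H$, let $\hat\xi\colon H\to\C^2\otimes H$ be the map $h\mapsto\xi\otimes h$, and put
$$
W=\begin{pmatrix}y&\chi e_1^*\\ e_1\chi^*&\diag(\delta,N)\end{pmatrix},\qquad
U(u,\xi)=\begin{pmatrix}u&u\hat\xi\\ \hat\xi^*u&\hat\xi^*u\hat\xi\end{pmatrix}.
$$
The operators $U(u,\xi)$ with $u\in X$ are exactly the $vu'v^*$ with $u'\in X$ for which the upper $2\times2$ block of $v$ is invertible. So they generate a dense subcone of $X_3^-$. By (\ref{disc}),
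$$
\ip W{U(u,\xi)}=\ip yu+2\operatorname{Re}\chi^*u(\xi\otimes e_1)+\delta\kappa_0+N\kappa_1\ge0 .
$$
Therefore $W\in(X_3^-)^\circ=(X_3^+)^\circ=(X^\circ)_3^-$, say $W=\sum v_iw_i'v_i^*$ with $w_i'\in X^\circ$.

The upper left blocks $w_i$ of the summands belong to $X^\circ$ and add up to $y$, so they lie in $F$. If $w_i=0$, the off-diagonal blocks of that summand vanish. If $w_i\ne0$, then $\Tr_Hw_i$ is invertible by Step 1. The upper block of $v_i$ is then invertible, and the summand has the form $U(w_i,\xi_i)$. Summing over the indices of the second kind and comparing entries, we get
$$
\sum_i(e_0\otimes e_0)^*w_i(\xi_i\otimes e_1)=1,\qquad\sum_i\kappa_0(w_i,\xi_i)\le\delta .
$$
By (\ref{face}) and the Cauchy--Schwarz inequality, $1\le\gamma_1\Tr(y)\,\delta$. This is false for small $\delta$.
\ep

\noindent{\it Proof of Theorem \ref{qubit}.}
Let $X=X(K)$. By Lemma \ref{transl} we must decide when $X_n^-=X_n^+$. If this holds for some $n\ge3$, then it holds for $n=3$, and also with $X$ replaced by $X^\circ$, $X^\Gamma$ or $(X^\circ)^\Gamma$. By Lemmas \ref{types} and \ref{key}, either $X\subset\Pos$ or $(X^\circ)^\Gamma\subset\Pos$, and the latter means that $X\supset\Pos^\Gamma$. Applying this to $X^\Gamma$, we see that also $X\subset\Pos^\Gamma$ or $X\supset\Pos$. The four combinations give
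$$
X=\Pos\cap\Pos^\Gamma,\qquad X=\Pos,\qquad X=\Pos^\Gamma,\qquad X=\Pos+\Pos^\Gamma,
$$
which correspond to $K=\PP(H)$, $CP(H)$, $Cop(H)$ and $S(H)$.

In the second and third cases $X_n^-=X_n^+$ for all $n$. In the fourth case $X_n^+$ is the block positive cone and $X_n^-=\Pos+\Pos^\Gamma$, so equality holds exactly for $n\le3$. The first case is dual to the fourth.
\ep

Let us finally return to arbitrary $d$. By Lemmas \ref{basic} and \ref{transl} and Theorem \ref{main}, each mapping cone $K$ other than $CP(H)$ and $Cop(H)$ has a threshold $n(K)$ such that conditions (i)--(iii) hold precisely for $n<n(K)$, and
$$
d+1\le n(K)\le2d(d^2+2).
$$
Theorem \ref{qubit} computes $n(K)$ for $d=2$. We expect that $n(K)=d+1$ whenever $d\ge3$, but we have not been able to prove this.

\begin{thebibliography}{99}

\bibitem{DN}
M. Dannem\"uller and T. Netzer, {\em On subhomogeneous operator systems}, arXiv:2606.25531 (2026).

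\bibitem{F}
H. Fawzi, {\em The set of separable states has no finite semidefinite representation except in dimension $3\times2$}, Comm. Math. Phys. 386 (2021), 1319--1335.

\bibitem{GKS}
M. Girard, S.-H. Kye and E. St{\o}rmer, {\em Convex cones in mapping spaces between matrix algebras}, arXiv:2002.09614.

\bibitem{HHH}
M. Horodecki, P. Horodecki and R. Horodecki, {\em Separability of mixed states: necessary and sufficient conditions}, Phys. Lett. A 223 (1996), 1--8.

\bibitem{JR}
N. Jacobson and C. E. Rickart, {\em Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. 69 (1950), 479--502.

\bibitem{JSS}
N. Johnston, {\L}. Skowronek and E. St{\o}rmer, {\em Generation of mapping cones from small sets}, arXiv:1209.0437.

\bibitem{JS}
N. Johnston and E. St{\o}rmer, {\em Mapping cones are operator systems}, arXiv:1102.2012.

\bibitem{LMO}
J. M. Leinaas, J. Myrheim and E. Ovrum, {\em Geometrical aspects of entanglement}, Phys. Rev. A 74 (2006), 012313.

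\bibitem{N}
T. Netzer, {\em Non-subhomogeneity of minimal operator systems over positive semidefinite and Lorentz cones}, arXiv:2608.24648 (2026).

\bibitem{Sch}
C. Scheiderer, {\em Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. 2 (2018), 26--44.

\bibitem{Sk}
{\L}. Skowronek, {\em Cones with a mapping cone symmetry in the finite-dimensional case}, arXiv:1008.3237.

\bibitem{S63}
E. St{\o}rmer, {\em Positive linear maps of operator algebras}, Acta Math. 110 (1963), 233--278.

\bibitem{S86}
E. St{\o}rmer, {\em Extension of positive maps into $B(H)$}, J. Funct. Anal. 66 (1986), 235--254.

\bibitem{S08}
E. St{\o}rmer, {\em Duality of cones of positive maps}, arXiv:0810.4253 (October 2008).

\bibitem{S11}
E. St{\o}rmer, {\em Mapping cones of positive maps}, Math. Scand. 108 (2011), 223--231.

\bibitem{W1}
S. L. Woronowicz, {\em Positive maps of low dimensional matrix algebras}, Rep. Math. Phys. 10 (1976), 165--183.

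\bibitem{W2}
S. L. Woronowicz, {\em Nonextendible positive maps}, Comm. Math. Phys. 51 (1976), 243--282.

\bibitem{X}
B. Xhabli, {\em The super operator system structures and their applications in quantum entanglement theory}, arXiv:1107.2366.

\end{thebibliography}
\end{document}
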